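\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[super,sort&compress]{natbib}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bx}{\bar\xi}
\newcommand{\Up}{\Upsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}

\title{An Exact Relation Between the Magnetic Pole\\ and the Gravitational Field in the Knot Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We formulate the self-dual Einstein equations on the knot algebra $SL_q(2)$ and construct, for every $q>1$, an exact and regular solution describing a magnetic pole. It tends to the Kaluza--Klein monopole as $q\to1$, and its potential has the anomalous exponent $(q-q^{-1})^2$ at large distances.
\end{abstract}

\section{Introduction}

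Finkelstein has suggested that magnetic poles are latent in the ``knot algebra'' $SL_q(2)$, and that they act there as sources of gravity.\cite{F20,F18} No field equation accompanies this suggestion.

The poles of Dirac\cite{Dirac} and Schwinger\cite{Schwinger} are put into electrodynamics by hand. Sorkin\cite{Sorkin} and Gross and Perry\cite{GP} found that in five dimensions a pole may instead be a vacuum gravitational field. Its spatial part is the Taub--NUT metric
\begin{equation}
V\,\dd\vec X^{\,2}+V^{-1}\Theta^2,\qquad V=\frac1R+V_0,\qquad R=|\vec X|, \label{TN}
\end{equation}
where $\Theta$ is the Dirac connection on the circle of the fifth dimension. The surfaces of constant $R$ are copies of $SU(2)$, whose functions form the knot algebra at $q=1$. We ask whether this solution survives when $q\neq1$.

The $q$-deformed Dirac connection, without gravitational equations, is due to Brzezi\'nski and Majid.\cite{BM} Einstein conditions are known for homogeneous quantum spaces. They were obtained by Majid\cite{Majid} for the $q$-sphere, and recently by Matassa\cite{Matassa} for all irreducible quantum flag manifolds with $q$ near 1. Fiore\cite{Fiore} has found $q$-deformed Yang--Mills instantons, and Pleba\'nski and Garc\'ia-Compe\'an\cite{PG} have deformed the self-dual gravitational equations on a commutative spacetime. Classical gravitational fields have also been carried over to noncommutative spaces by isospectral deformations\cite{Yang} and triangular twists,\cite{AC} which do not produce $SU_q(2)$. We know of no earlier Taub--NUT or Eguchi--Hanson field with $SU_q(2)$ symmetry.

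Both are constructed here. We make two postulates: the knot algebra describes the three-spheres surrounding the pole, and the gravitational equations are \eqref{einstein}. Everything in Sections 3--9 is derived from these, with no expansion in $q-1$. The results are collected in Section 9.

\section{Knot Model\cite{F20,F18}}

The knot algebra is generated by the preon operators $a,b,c,d$, with
\begin{equation}
\begin{gathered}
ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\\
ad-qbc=1,\qquad da-q^{-1}bc=1 .
\end{gathered}\tag{A}
\end{equation}
We use the real form $SU_q(2)$, in which $a^*=d$ and $b^*=-qc$. The exchange $a\leftrightarrow d$, $b\leftrightarrow c$ inverts $q$, so we take $q>1$. We abbreviate
\begin{equation}
p=q^2,\qquad h=p-1,\qquad \gamma=1+p^{-1},\qquad [2]=q+q^{-1}.
\end{equation}

A monomial has the degree $\nu=n_b+n_d-n_a-n_c$, where $n_a$ counts the factors $a$, and so on. The state $D^j_{mm'}$ has $\nu=-2m'$, and its rotation charge, or hypercharge, is $Q_r=e\nu/6$. This is the charge to which our pole will couple.

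In the knot model the couplings $\alpha_1,\alpha_2$ are the entries of an invariant matrix $\varepsilon_q$, and $q=\alpha_1/\alpha_2$ is read as $g/e$. The condition $\det\varepsilon_q=1$ then gives $eg=\hbar c$, and hence $q=\hbar c/e^2$. Since every multiple of $\varepsilon_q$ is also invariant, this condition is an independent assumption. We shall not need it.

Let $Kf=q^\nu f$ for $f$ of degree $\nu$. The standard ladder operators $E_\pm$ are defined by
\begin{equation}
\begin{gathered}
E_+(d,b,c,a)=(c,a,0,0),\qquad E_-(d,b,c,a)=(0,0,d,b),\\
E_\pm(ff')=(E_\pm f)(Kf')+fE_\pm f' .
\end{gathered}
\end{equation}
They respect (A) and satisfy
\begin{equation}
E_\pm K=p^{\pm1}KE_\pm,\qquad E_-E_+-p^{-1}E_+E_-=h^{-1}(K^2-1). \label{ladder}
\end{equation}

\section{Differential Forms on the Knot Algebra}

We use the covariant calculus of the complex quantum plane,\cite{PW,WZ,CHZ} written in a polar frame. The calculus is not new, but we verify the properties that are needed.

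Adjoin to (A) all functions $F(\rho)$ of a central variable $\rho>0$. For these radial functions write $F_\pm(\rho)=F(p^{\pm1}\rho)$ and $SF=F_+$. The operators $K,E_\pm$ act only on the knot algebra, and $S$ acts only on radial functions. Introduce four $SU_q(2)$-invariant one-forms $\omega_\pm,\xi,\bx$, each of square zero, with
\begin{equation}
\begin{gathered}
\Up\equiv\omega_-\omega_+=-p\,\omega_+\omega_-,\qquad \xi\bx+\bx\xi=h\Up,\\
\xi\omega_\pm=-p^{\pm1}\omega_\pm\xi,\qquad \bx\omega_\pm=-p^{\pm1}\omega_\pm\bx,
\end{gathered}\label{ext}
\end{equation}
and
\begin{equation}
\omega_\pm f=(Kf)\omega_\pm,\qquad \xi f=(KSf)\xi,\qquad \bx f=(KS^{-1}f)\bx . \label{bimod}
\end{equation}
Wedge signs are omitted. The area form $\Up$ commutes with $\xi,\bx$ and annihilates $\omega_\pm$. The reorderings \eqref{ext} are therefore consistent, and the sixteen ordered monomials are a basis. The rules \eqref{bimod} respect \eqref{ext}, since $\xi\bx$, $\bx\xi$ and $\Up$ all act on functions by $K^2$. For radial coefficients one has
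\begin{equation}
(J\xi\bx+L\Up)(J'\xi\bx+L'\Up)=(JL'+LJ'+hJJ')\,\xi\bx\Up . \label{prod}
\end{equation}

Let $\nabla f=(E_+f)\omega_++(E_-f)\omega_-$, and let $\nabla$ vanish on the four one-forms. By the first of \eqref{ladder}, $\nabla$ respects \eqref{bimod} and so extends to a graded derivation. By the second,
\begin{equation}
\nabla^2f=h^{-1}(K^2f-f)\Up=h^{-1}[\Up,f]. \label{curv}
\end{equation}
We define the exterior derivative with a graded commutator:
\begin{equation}
\boxed{\dd=\nabla+h^{-1}[\sigma,\ \cdot\ \},\qquad \sigma=\xi-\bx .}
\end{equation}
Since $\nabla\sigma=0$ and $\sigma^2=-h\Up$, equation \eqref{curv} gives $\dd^2=0$. In particular
\begin{equation}
\dd\xi=-\Up,\quad \dd\bx=\Up,\quad \dd\omega_+=p^{-1}\sigma\omega_+,\quad
\dd F=\frac{F_+-F}{h}\,\xi+\frac{F-F_-}{h}\,\bx . \label{dF}
\end{equation}
Conjugation extends to a graded antiautomorphism with $\rho^*=\rho$, $\xi^*=\bx$ and $\omega_+^*=-\omega_-$. It commutes with $\dd$ on the generators, and hence everywhere.

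The Cartesian coordinates are the doublets $x=\sqrt\rho\,(d,b)$ and $y=\sqrt\rho\,(c,a)$. They obey $\dd x=x\xi+y\omega_+$ and $\dd y=p^{-1}y\bx+x\omega_-$. We call a form \emph{regular} if it is a polynomial in $x,y,\dd x,\dd y$ whose radial coefficients are analytic at $\rho=0$.

Let $\partial f$ be the part of $\dd f$ along $\xi,\omega_+$, and let $\bar\partial f$ be the remainder. Both are derivations, and they take polynomials in $x,y$ to regular forms. Thus $\partial\rho=\rho\xi$ and $\bar\partial\rho=p^{-1}\rho\bx$ are regular, because $\rho=x_1y_2-q^{-1}y_1x_2$. By \eqref{dF}, $\dd$ preserves regularity.

\section{Presentation of the Gravitational Equations in the Adjoint Representation}

We recall a classical fact.\cite{Pleb,SS} Suppose that three closed real two-forms on a four-manifold satisfy $\Sigma_i\Sigma_j=\delta_{ij}\vol$, where $\vol$ is nowhere zero. Then they are the K\"ahler forms of a hyperk\"ahler metric, which is a self-dual solution of the vacuum Einstein equations. This formulation uses only $\dd$, the product of forms, and the invariant tensor of the adjoint representation. All three are available in the knot algebra.

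Up to normalization, the three columns of $D^1_{mm'}$ are the triplets
\begin{equation}
u_i=(b^2,\ bd,\ d^2),\qquad n_i=(ba,\ \zeta+[2]^{-1},\ dc),\qquad v_i=(a^2,\ ac,\ c^2),
\end{equation}
where $i=1,0,-1$ and $\zeta=bc$. They have degrees $2,0,-2$, and
\begin{equation}
E_-n_i=u_i,\quad E_+n_i=q^{-1}v_i,\quad E_+u_i=(1+p)n_i,\quad E_-v_i=[2]n_i . \label{trip}
\end{equation}
Their products, computed from (A), are shown in Table 1.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
\multicolumn{4}{c}{\textbf{Table 1:} Products of the Adjoint Triplets}\\ \hline\hline
$(i,j)$ & $u_iv_j$ & $p^{-1}v_iu_j$ & $n_in_j$\\ \hline
$(1,1)$ & $b^2a^2$ & $q^2b^2a^2$ & $qb^2a^2$\\
$(1,0)$ & $q\zeta ba$ & $(1+q^3\zeta)ba$ & $([2]^{-1}+q^2\zeta)ba$\\
$(0,1)$ & $(1+q^{-1}\zeta)ba$ & $q\zeta ba$ & $([2]^{-1}+\zeta)ba$\\
$(1,-1)$ & $\zeta^2$ & $q^{-2}(1+q\zeta)(1+q^3\zeta)$ & $\zeta(1+q\zeta)$\\
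$(0,0)$ & $\zeta(1+q^{-1}\zeta)$ & $\zeta(1+q\zeta)$ & $([2]^{-1}+\zeta)^2$\\
$(-1,1)$ & $(1+q^{-1}\zeta)(1+q^{-3}\zeta)$ & $q^{-2}\zeta^2$ & $q^{-2}\zeta(1+q^{-1}\zeta)$\\
$(0,-1)$ & $q\,dc\,\zeta$ & $dc(1+q^3\zeta)$ & $dc([2]^{-1}+q^2\zeta)$\\
$(-1,0)$ & $dc(1+q^{-1}\zeta)$ & $q\,dc\,\zeta$ & $dc([2]^{-1}+\zeta)$\\
$(-1,-1)$ & $d^2c^2$ & $q^2d^2c^2$ & $qd^2c^2$\\ \hline
\end{tabular}
\end{center}

Row by row, the table gives
\begin{equation}
[2]^2n_in_j-[2](u_iv_j+p^{-1}v_iu_j)=\eta_{ij}, \label{singlet}
\end{equation}
where $\eta_{00}=1$, $\eta_{1,-1}=-[2]/p$, $\eta_{-1,1}=-[2]$, and the other entries vanish. Thus $\eta_{ij}$ is the invariant tensor of the adjoint representation, which is unique up to a factor. We postulate the gravitational equations
\begin{equation}
\boxed{\dd\Sigma_i=0,\qquad \Sigma_i\Sigma_j=\eta_{ij}\,\vol ,} \label{einstein}
\end{equation}
with $\vol$ a nowhere vanishing radial multiple of $\xi\bx\Up$. The $\Sigma_i$ are to be real in the same sense as the $n_i$, so that $\Sigma_0^*=\Sigma_0$ and $\Sigma_1^*=-q\Sigma_{-1}$. At $q=1$ these are the classical equations in a spherical basis. \emph{We impose all nine products, so no choice of operator ordering is involved.}

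Write $\dd n_i=\phi_i+\psi_i$, with $\phi_i=q^{-1}v_i\omega_+$ and $\psi_i=u_i\omega_-$. These forms commute with radial functions and anticommute with $\xi,\bx$. By \eqref{trip} and \eqref{bimod},
\begin{equation}
\dd\phi_i=-\dd\psi_i=\gamma n_i\Up,\qquad \phi_i\psi_j=-q^{-1}v_iu_j\Up,\qquad \psi_i\phi_j=q^{-3}u_iv_j\Up . \label{phipsi}
\end{equation}
Assign the degree $\pm2$ to $\omega_\pm$. The most general $SU_q(2)$ triplet of two-forms with no rotation charge is then
\begin{equation}
\Sigma_i=\bA\phi_i+\bB\psi_i+n_i\bC , \label{general}
\end{equation}
where $\bA,\bB$ are radial combinations of $\xi,\bx$, and $\bC$ is a radial combination of $\xi\bx,\Up$.

In $\Sigma_i\Sigma_j$ the terms linear in $\bC$ vanish, because any product of three factors $\xi,\bx$ is a multiple of $\Up$, and $\Up\omega_\pm=0$. Eliminating $n_in_j$ by \eqref{singlet}, one finds
\begin{equation}
\Sigma_i\Sigma_j=\eta_{ij}\frac{\bC^2}{[2]^2}
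+u_iv_j\Big(\frac{\bC^2}{[2]}-q^{-3}\bB\bA\Up\Big)
+v_iu_j\Big(\frac{\bC^2}{p[2]}+q^{-1}\bA\bB\Up\Big).
\end{equation}
Now $\eta_{10}=0$, while $u_1v_0$ and $v_1u_0$ are linearly independent by Table 1. Both brackets must therefore vanish, and the nine product equations are equivalent to
\begin{equation}
\boxed{\bB\bA\Up=-p^2\bA\bB\Up,\qquad [2]^2\vol=\bC^2=-(1+p)\bA\bB\Up .} \label{two}
\end{equation}

One might have tried an ordinary radial line together with Woronowicz's three dimensional calculus on $SU_q(2)$.\cite{Wor,Majid} The forms $\xi,\bx$ are then replaced by $\dd\rho$ and a form $\omega_0$ of square zero, with $\omega_0f=(K^2f)\omega_0$ and $\omega_0\omega_\pm=-p^{\pm2}\omega_\pm\omega_0$. These again anticommute with $\phi_i,\psi_i$, so the derivation of \eqref{two} is unchanged. But now $\bB\bA=-\bA\bB$, which forces $\vol=0$. \emph{For $q\ne1$ that calculus admits no gravitational field of the form \eqref{general}.} It is the radial shift in \eqref{bimod} that makes a solution possible.

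\section{Reduction to a Single Recurrence}

Let $\alpha,\beta,G$ be real radial functions, and put $s=\beta-\alpha$. We take
\begin{equation}
\boxed{\Sigma_i=\mathrm{i}\,\dd\big[G\phi_i+n_i(\beta\xi+\alpha_-\bx)\big],\qquad G_+-G=h(\alpha+\beta).} \label{ansatz}
\end{equation}
These forms are closed. By \eqref{ext} and \eqref{dF},
\begin{equation}
\dd(\beta\xi+\alpha_-\bx)=-h^{-1}(s-s_-)\xi\bx-s_-\Up . \label{dvert}
\end{equation}
Hence \eqref{ansatz} has the form \eqref{general}, with
\begin{equation}
\begin{gathered}
\bA=\mathrm{i}(\alpha\xi+\beta_-\bx),\qquad \bB=-\mathrm{i}(\beta\xi+\alpha_-\bx),\\
\bC=\mathrm{i}\big[(\gamma G-s_-)\Up-h^{-1}(s-s_-)\xi\bx\big].
\end{gathered}\label{ABC}
\end{equation}
The reality conditions hold because $\bA^*=\bB$ and $\bC^*=\bC$, while conjugation exchanges the $\phi$'s with the $\psi$'s. One finds
\[
\bA\bB\Up=-(\beta_-^2-\alpha^2)\xi\bx\Up,\qquad \bB\bA\Up=(\beta^2-\alpha_-^2)\xi\bx\Up .
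\]
With \eqref{prod}, equations \eqref{two} become
\begin{align}
\beta^2-\alpha_-^2&=p^2(\beta_-^2-\alpha^2), \label{e1}\\
(s-s_-)(2\gamma G-s-s_-)&=(p^2-1)(\beta_-^2-\alpha^2), \label{e2}\\
\vol&=\gamma^{-1}(\beta_-^2-\alpha^2)\,\xi\bx\Up . \label{vol}
\end{align}

We seek solutions analytic at the origin, with
\begin{equation}
\alpha=\lambda\rho^2+O(\rho^3),\qquad \beta=\rho+O(\rho^2),\qquad G=\rho+O(\rho^2). \label{origin}
\end{equation}
The $\Sigma_i$ are then regular. Indeed $\rho n_i$ is a polynomial in $x,y$, and the bracket in \eqref{ansatz} equals
\begin{equation}
\frac G\rho\,\partial(\rho n_i)+\frac{\beta-G}{\rho^2}\,(\rho n_i)\,\partial\rho+\frac{p\alpha_-}{\rho^2}\,(\rho n_i)\,\bar\partial\rho .
\end{equation}
The simplest solution is $\alpha=0$, $\beta=G=\rho$. Its forms $\Sigma_i=\mathrm{i}\,\dd\partial(\rho n_i)$ have constant coefficients in $\dd x,\dd y$. \emph{The flat quantum plane therefore satisfies \eqref{einstein}}, as any acceptable gravitational equation would require.

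The general system has a first integral. Define
\begin{equation}
U(\alpha,\beta)=p\alpha^2+p^{-1}\beta^2,\qquad H(\alpha,\beta)=\alpha^2-\alpha\beta+\beta^2+U(\alpha,\beta).
\end{equation}
Equation \eqref{e1} states that $U(\alpha,\beta)=U(\beta_-,\alpha_-)$. It also turns the right side of \eqref{e2} into $\alpha^2+\beta^2-\alpha_-^2-\beta_-^2$, so that \eqref{e2} reads
\begin{equation}
\gamma G(s-s_-)=H(\alpha,\beta)-H(\beta_-,\alpha_-). \label{e2b}
\end{equation}
On the other hand one has the identity
\begin{equation}
H(\beta,\alpha)-H(\alpha,\beta)=\gamma h(\alpha+\beta)s . \label{Hid}
\end{equation}
By \eqref{ansatz} and \eqref{Hid}, the quantity $I=H(\alpha,\beta)-\gamma Gs$ also equals $H(\beta,\alpha)-\gamma G_+s$. Thus \eqref{e2b} says that $I=I_-$. Since $I\to0$ at the origin, $I=0$ everywhere. Where $s,s_-\neq0$ we obtain
\begin{equation}
\boxed{U(\alpha,\beta)=U(\beta_-,\alpha_-),\qquad \gamma G=\frac{H(\alpha,\beta)}{s}=\frac{H(\beta_-,\alpha_-)}{s_-}.} \label{int}
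\end{equation}
Conversely, \eqref{int} implies \eqref{e1} and \eqref{e2b}, and by \eqref{Hid} it implies $G_+-G=h(\alpha+\beta)$.

Finally put $z=\alpha/\beta$, and
\begin{equation}
W_p(z)=pz^2+p^{-1},\qquad \Psi_p(z)=\frac{1-z+z^2+W_p(z)}{(1-z)\sqrt{W_p(z)}} .
\end{equation}
For $0\le\alpha<\beta$, the conditions that \eqref{int} places on $\alpha,\beta$ are equivalent to
\begin{equation}
\boxed{\Psi_p(z)=\Psi_{1/p}(z_-),\qquad \beta^2\,W_p(z)=\beta_-^2\,W_{1/p}(z_-).} \label{rec}
\end{equation}
\emph{The gravitational equations have been reduced to one algebraic recurrence for $z$.}

\section{The Gravitational Field of the Magnetic Pole}

\subsection{Construction of the Field}

Let $0<z<1$, and put $w_1=\sqrt{W_p(z)}$ and $w_2=\sqrt{W_{1/p}(z)}$. Then
\begin{equation}
(1-z)\big[\Psi_{1/p}(z)-\Psi_p(z)\big]=(w_2-w_1)\Big(1-\frac{1-z+z^2}{w_1w_2}\Big)>0, \label{ineq}
\end{equation}
because $w_2^2-w_1^2=(p-p^{-1})(1-z^2)>0$ and $w_1^2w_2^2=1+(p^2+p^{-2})z^2+z^4>1$. Also $\Psi_p$ tends to infinity at 1. The equation $\Psi_p(z')=\Psi_{1/p}(z)$ therefore has a root $z'$ in $(z,1)$. We denote the smallest such root by $\Phi(z)$.

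At the origin, $\Psi_p(0)=\Psi_{1/p}(0)=[2]$ and $\Psi_p'(0)=[2]/(1+p)$. Hence $\Phi$ extends analytically to a neighborhood of 0, with $\Phi(0)=0$ and
\begin{equation}
\Phi'(0)=p .
\end{equation}
This multiplier coincides with the radial step, which is what allows a solution analytic in $\rho$. By the linearization theorem of Koenigs,\cite{Milnor} such a map has exactly one analytic germ $Z$ with $Z(0)=0$, $Z'(0)=1$ and $Z(p\rho)=\Phi(Z(\rho))$. The last equation extends $Z$ to all $\rho>0$, with values in $(0,1)$.

For any $\lambda>0$ we now set
\begin{equation}
\boxed{
\begin{gathered}
z=Z(\lambda\rho),\qquad
\beta=\rho\prod_{k=0}^\infty\left[\frac{1+p^{-2}z(p^{-k-1}\rho)^2}{1+p^{2}z(p^{-k}\rho)^2}\right]^{1/2},\\
\alpha=z\beta,\qquad G=\frac{H(\alpha,\beta)}{\gamma s}.
\end{gathered}} \label{sol}
\end{equation}
The product converges geometrically and is analytic near $\rho=0$. These functions satisfy \eqref{rec} and \eqref{origin}, and $0<\alpha<\beta$. Moreover, by \eqref{rec},
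\begin{equation}
\beta_-^2-\alpha^2=\beta_-^2\,\frac{1-z^2z_-^2}{p\,W_p(z)}>0, \label{pos}
\end{equation}
so the volume \eqref{vol} never vanishes. \emph{For every $q>1$ and $\lambda>0$, equations \eqref{ansatz} and \eqref{sol} give a real and regular solution of \eqref{einstein} on the whole range $0<\rho<\infty$.}

The derivative $\Psi_p'$ has on $[0,1)$ the sign of
\begin{equation}
p^{-2}+\gamma(2-p)z+\gamma(2p-1)z^2+p^2z^3 .
\end{equation}
This is plainly positive for $p\le2$. For $2<p\le3$ its quadratic part has negative discriminant, since $p(p+1)(p-2)^2\le12<4(2p-1)$. For $p\le3$ the root $\Phi(z)$ is thus unique and analytic in $z$. \emph{If $q^2\le3$, the solution is real analytic for all $\rho\ge0$, and it is the only solution \eqref{ansatz} that obeys \eqref{origin} and has $0\le\alpha<\beta$.} For larger $q$ we do not assert continuity away from the origin. None is required, since \eqref{dF} connects only the points of one lattice $\rho_0p^k$.

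\subsection{The Potential and the Classical Limit}

Define a radius and a potential by
\begin{equation}
R=\tfrac12(s+s_-),\qquad VR^2=\gamma G-R . \label{V}
\end{equation}
Then $\bC=\mathrm{i}VR^2\Up-\frac{\mathrm{i}}{2h}(s-s_-)[\xi,\bx]$. Thus $VR^2$ measures the area of the sphere around the pole, as it does in \eqref{TN}.

Since $H(\alpha,\beta)$ and $H(\beta,\alpha)$ both exceed $s^2$, \eqref{int} gives $\gamma G>s$ and $\gamma G>s_-$. Hence $V>0$. By \eqref{e2} and \eqref{pos}, $s>s_-$, so $R$ increases along each lattice. Near the origin \eqref{sol} gives $R=\gamma\rho/2+O(\rho^2)$ and $\gamma G-2R=\lambda(1+p^{-1}+p^{-2})\rho^2+O(\rho^3)$. Therefore
\begin{equation}
\boxed{V=\frac1R+4\lambda\,\frac{q^2+1+q^{-2}}{(q+q^{-1})^2}+O(R),\qquad R\to0 .} \label{near}
\end{equation}

Now let $p\to1$ at fixed $\lambda$. The function $1/\Psi_p$ is analytic on $[0,1]$ with nonzero derivative, so $\Phi$ is jointly analytic in $(z,p)$ there. It fixes 0 and 1, and it is the identity at $p=1$. It follows that
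\[
z=pz_-\big(1+O(hz_-)\big),\qquad \beta=p\beta_-\big(1+O(hz_-^2)\big).
\]
For small $z$ one has $h\sum_{k\ge1}z(p^{-k}\rho)=O(z(\rho))$. Hence $z=\lambda\rho(1+O(\rho))$ and $\beta=\rho(1+O(\rho))$, uniformly in $p$.

Away from the origin, \eqref{rec} is a consistent one-step scheme, of step $\log p$, for a smooth differential system in $\log\rho$. That system has just one solution with this behavior at the origin. Consequently $z$, $\beta$ and their difference quotients converge locally uniformly. In the limit $R=s$, and \eqref{ansatz} and \eqref{e2} become
\begin{equation}
\rho G'=\alpha+\beta,\qquad (2G-R)R'=RG' .
\end{equation}
Hence $G=R+\frac32\lambda R^2$, where the constant is fixed by $G-s=3\alpha\beta/2s$. This gives $V=R^{-1}+3\lambda$ and $\dd G=VR\,\dd R$.

At $q=1$ the bracket in \eqref{ansatz} is $\frac12[G(\phi_i-\psi_i)+Rn_i\sigma+\dd(Gn_i)]$. Put $X_i=2Rn_i$ and $\Theta=-\mathrm{i}\sigma$. Then
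\begin{equation}
4\Sigma_i=\Theta\,\dd X_i+2\mathrm{i}V\big[2R^2n_i\Up+R\,\dd R\,(\phi_i-\psi_i)\big]=\Theta\,\dd X_i+V\star\dd X_i ,
\end{equation}
where $\star$ is the Hodge operator of flat three-space. These are the K\"ahler forms of \eqref{TN} in the Gibbons--Hawking presentation.\cite{GH} \emph{As $q\to1$ the solution converges to the Kaluza--Klein monopole with $V_0=3\lambda$.}

\subsection{The Distant Field}

Fix $q>1$ and a lattice $\rho_k=\rho_0p^k$. The sequence $z_k$ increases, and by \eqref{rec} and \eqref{ineq} its limit cannot be less than 1. Hence $\epsilon_k=1-z_k$ tends to zero. With $\mu=p+p^{-1}$, one has
\begin{equation}
\Psi_p(1-\epsilon)=\frac{1+\mu}{\sqrt\mu}\Big[\frac1\epsilon-\frac{1+2p}{1+\mu}+\frac p\mu+O(\epsilon)\Big].
\end{equation}
The first of \eqref{rec} then gives
\begin{equation}
\frac1{\epsilon_k}-\frac1{\epsilon_{k-1}}=\kappa+O(\epsilon_{k-1}),\qquad \kappa=\frac{(p-p^{-1})(\mu-1)}{\mu(\mu+1)}>0 .
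\end{equation}
A first summation shows that $\epsilon_k\sim1/\kappa k$, and a second that $1/\epsilon_k=\kappa k+O(\log k)$. The second of \eqref{rec} now gives
\begin{equation}
\log\frac{\beta_k}{\beta_{k-1}}=\frac{p\epsilon_k-p^{-1}\epsilon_{k-1}}{\mu}+O(\epsilon_{k-1}^2)
=\frac{\mu+1}{\mu-1}\,\frac1k+O\Big(\frac{\log k}{k^2}\Big).
\end{equation}
The error is summable. Since $s_k=\epsilon_k\beta_k$ and $\gamma G_k\sim(1+\mu)\beta_k/\epsilon_k$, there are positive constants such that
\begin{equation}
\beta_k\sim C_1k^{(\mu+1)/(\mu-1)},\qquad R_k\sim C_2k^{2/(\mu-1)},\qquad G_k\sim C_3k^{2\mu/(\mu-1)} . \label{growth}
\end{equation}
Thus $R$ is unbounded and $G$ grows as $R^\mu$. By \eqref{V}, and since $\mu-2=(q-q^{-1})^2$,
\begin{equation}
\boxed{V\sim C\,R^{(q-q^{-1})^2},\qquad R\to\infty,\qquad C>0 .} \label{far}
\end{equation}
\emph{The constant $V_0$ of the classical pole is replaced by a power of the distance. The exponent depends only on $q$, and not on $\lambda$ or on the lattice.}

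\section{The Electric and Magnetic Fields}

The operator $\nabla$ is the covariant derivative of a charged state around the pole. At $q=1$ the form $\mathrm{i}\Up$ has integral $2\pi$ over the sphere, so a charge $e_\nu$ and a pole $g$ are related by $\nabla^2f=(2e_\nu g/\hbar c)f\Up$. Keeping this as the definition of $e_\nu g$, we have from \eqref{curv}, for $f=D^j_{mm'}$,
\begin{equation}
e_\nu g=\frac{\hbar c}{2}\,\frac{q^{2\nu}-1}{q^2-1},\qquad \nu=-2m' . \label{dirac}
\end{equation}
This is the known curvature of the $q$-monopole,\cite{BM,Majid} and it identifies the pole carried by \eqref{sol}. For $\nu=1$ it is Dirac's relation $e_1g=\hbar c/2$, whatever the value of $q$.

The classical pole also binds an anti-self-dual Maxwell field, which Sen used to construct dyons.\cite{Sen} To find its counterpart, take a real radial function $M$. By \eqref{dvert} and \eqref{prod},
\begin{equation}
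\begin{gathered}
\mathcal F_M\equiv-\tfrac{\mathrm{i}}{2}\,\dd(M\xi-M_-\bx)=\mathrm{i}\big[h^{-1}(M-M_-)\xi\bx+M_-\Up\big],\\
\mathcal F_M^2=-h^{-1}(M^2-M_-^2)\,\xi\bx\Up .
\end{gathered}\label{F}
\end{equation}
This form is real and closed. Anti-self-duality is the condition $\mathcal F_M\Sigma_i=\Sigma_i\mathcal F_M=0$. Only the term $n_i\bC$ contributes, and by \eqref{prod} the condition is
\begin{equation}
\boxed{\frac{M}{M_-}=\frac{\gamma G-s_-}{\gamma G-s}.} \label{M}
\end{equation}

The right side is analytic at the origin, where it equals $p$. An infinite product like that in \eqref{sol} therefore gives a solution $M=\rho+O(\rho^2)$, and $\mathcal F_M$ is regular. The right side also exceeds 1, and at large $k$ it is $1+O(s_k/G_k)=1+O(k^{-2})$ by \eqref{growth}. Hence $M_k$ increases to a finite limit $M_\infty$ on each lattice.

The radial integral of $\mathcal F_M^2$ is proportional to $\sum_k(M_k^2-M_{k-1}^2)=M_\infty^2$. In flat space $M=\rho$ and this sum diverges. \emph{The gravitational field of the pole binds a regular Maxwell field of finite action, which tends at infinity to the magnetic field $\mathrm{i}M_\infty\Up$.}

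\section{Lower Representations}

So far the $\Sigma_i$ have belonged to the representation $j=1$. There is also a solution in which each of them has $j=0$.

By \eqref{dF}, the form $\Gamma=\rho\,\xi\omega_+=\gamma^{-1}\dd(\rho\omega_+)$ is closed. Its conjugate is $\Gamma^*=-\rho\,\bx\omega_-$, and
\begin{equation}
\Gamma^*\Gamma=p\,\Gamma\Gamma^*=-\rho^2\xi\bx\Up,\qquad \Gamma^2=\Gamma\mathcal F_M=\mathcal F_M\Gamma=0 .
\end{equation}
Take $\Sigma_1=\sqrt{1+p}\;\Gamma$, $\Sigma_{-1}=-q^{-1}\Sigma_1^*$ and $\Sigma_0=\mathcal F_M$. Eight of the nine products in \eqref{einstein} then hold with $\vol=-\rho^2\xi\bx\Up$. By \eqref{F} the ninth is $M^2-M_-^2=h\rho^2$, which is solved for any constant $\ell$ by
\begin{equation}
\boxed{M=\sqrt{\ell^4+\frac{q^4\rho^2}{1+q^2}}\ .} \label{EH}
\end{equation}
At $q=1$ this is the Eguchi--Hanson field,\cite{EH} which after the identification $(x,y)\sim(-x,-y)$ is the Gibbons--Hawking field of two poles with $V_0=0$.\cite{Prasad} \emph{It extends to every $q$ in closed form on $\rho>0$.}

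\section{Summary on the Relation Between the Pole and the Field}

\emph{For every $q>1$ the equations \eqref{einstein} have a family of exact solutions \eqref{sol}, labelled by $\lambda>0$. They are real, $SU_q(2)$-covariant, regular at the origin and nowhere degenerate. Each carries the unit magnetic pole \eqref{dirac} and binds the Maxwell field \eqref{M}. Its potential behaves as $1/R$ near the pole and as $R^{(q-q^{-1})^2}$ far from it, and it tends to the Kaluza--Klein monopole as $q\to1$.}

The relation suggested in the knot model is thus realized by a solution of a field equation. The value $q=\hbar c/e^2$ proposed there is included, but neither \eqref{einstein} nor \eqref{dirac} singles it out.

These results concern the self-dual sector, with gravity described by the forms $\Sigma_i$. For $q\ne1$ we have not constructed a Levi-Civita connection or a Ricci tensor in the sense of Majid\cite{Majid} and Matassa,\cite{Matassa} and we have not quantized the fluctuations of the field. Uniqueness has been shown only within \eqref{ansatz} and for $q^2\le3$.

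\section{Speculations about the Meaning of $q$}

The following remark is an interpretation and has not been derived. In classical Kaluza--Klein theory the ratio $g/e$ is proportional to the cube of the length of the fifth dimension, and hence to $V^{-3/2}$. If this correspondence persists for $q\neq1$, then \eqref{far} gives
\begin{equation}
g/e\ \propto\ R^{-\frac32(q-q^{-1})^2}
\end{equation}
far from the pole. The deformation parameter would then fix the rate at which $g/e$ changes with distance, while the value of $g/e$ would depend on $\lambda$. Slowly varying couplings would require $q$ close to 1.

\end{document}
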